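# Quickest Inference of Network Cascades with Unknown Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cascade spreads through a network from one of $n$ candidate sources, and at every time step each vertex emits a noisy signal of its state. We determine how quickly the source can be located when the spread is random. For susceptible-infected (SI) cascades on any graph of bounded degree, we identify the optimal Bayesian and minimax costs up to an additive constant. The optimal time to stop is when the cumulative number of signals from infected vertices reaches an explicit logarithmic level. A single estimator, which uses no model of the spread, stops within $O(1)$ steps of this time and has $O(1)$ expected error. It runs in nearly linear time and stops after $O(\log n)$ infections, which is best possible. Its guarantee holds for every individual cascade satisfying three growth conditions, and the Bayesian result extends to graphs of unbounded degree such as sparse Erdős–Rényi graphs. Finally, we determine up to a constant factor the optimal cost when only a limited number of adaptively chosen vertices can be tested at each step.

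## 1 Introduction

An epidemic, a rumor or a piece of malware is easiest to contain while it is small. That is also when it is hardest to see, because a few true positive tests are hidden among the false positives of a whole population. An observer must decide how long to keep testing before naming the place where the outbreak began.

Sridhar and Poor [11] turned this question into a sequential estimation problem. They solved it for a cascade that advances exactly one hop per step on a regular tree or a lattice. In that model the source determines the whole evolution, so there are only $n$ simple hypotheses. A realistic cascade has a random shape, and its law is seldom known. Every candidate source then comes with exponentially many possible histories, and one might expect the search over them to delay the decision substantially. We show that it costs only a bounded number of time steps.

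### 1.1 Summary of contributions

Let $I(t)$ be the infected set at time $t$. Let $D$ be the Kullback–Leibler divergence between the signal of an infected vertex and that of a healthy one. Write $\tau(b)$ for the first time at which $D\sum_{s\le t}|I(s)|\ge b$, and put $W(v)=\sum_u(1+d(u,v))$, where the sum runs over the candidates. For the continuous-time SI process on any graph of bounded degree, with any candidate set and a uniformly random source $v^*$, we prove that

$$\inf_{T,\hat v}\ \mathbb E\big[T+d(v^*,\hat v)\big]=\mathbb E\big[\tau(\log W(v^*))\big]+O(1).$$

We prove a corresponding formula for the minimax problem.

The upper bound is attained by an estimator that needs only one crude parameter of the spread, and its guarantee holds for each realization of the cascade separately. Even a competitor who knows the true model cannot, with bounded error, stop more than $O(1)$ steps earlier in expectation on the same data. Our general theorems assume neither bounded degrees nor Markovian dynamics.

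The formula can be evaluated in standard networks. With infection rate $\lambda$, the optimal cost is

- $\frac{\log\log n}{(k-2)\lambda}+O(1)$ on the $k$-regular tree;
- $\frac{\log\log n}{(\bar d-1)\lambda}+O_{\mathbb P}(1)$ on the giant component of an Erdős–Rényi graph with mean degree $\bar d$;
- asymptotic to $(\log n)^{1/(\ell+1)}$ times a constant, which we identify, on $\mathbb Z^\ell$.

We also treat the problem in which only $K$ vertices can be tested per step. Up to a constant factor, the budget adds to the cost one purely geometric term, which measures how well $Kt$ balls of radius $t$ can cover the candidates.

These results answer the two questions that close [11], on random dynamics with tractable estimators and on sampling budgets.

### 1.2 Related work

**Source estimation from a noisy time series.** For the deterministic cascade, [11] finds the optimal cost to first order on regular trees and up to a constant factor on lattices. The principle that the number of infected signals should be compared with $\log n$ comes from that paper, as does the use of different thresholds for near and far alternatives.

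The closest work to ours is by Sridhar, Routtenberg and Poor [12], who treat continuous-time SI cascades on infinite graphs of bounded degree. Their estimator sums signals over a slowly growing ball that lies inside the cascade. Under a condition on neighborhood growth, it stops after $\operatorname{polylog} n$ infections, with an error bound of the same order as its stopping time bound. They leave open the optimal estimator and the adaptive choice of tests. We reduce the number of infections to $O(\log n)$ and the error to $O(1)$, remove the growth condition, and prove matching lower bounds.

**Detection of growing anomalies.** Zou, Veeravalli, Li and Towsley [13] and Rovatsos, Veeravalli, Towsley and Swami [9] detect spreading events in a fixed network as the false alarm rate vanishes. Arias-Castro, Candès and Durand [1] analyze fixed-sample scan tests for clusters, including randomly growing clusters in lattices. Our statistic is a scan penalized by description length, in the spirit of Barron and Cover [3]. Our lower bound starts from a change of measure, as is classical in sequential analysis [6]. Estimating the source from one noiseless snapshot, as in Shah and Zaman [10], is a different problem.

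**Limited testing.** Covering objectives for noiseless sensors appear in Leskovec et al. [7]. Our budgeted procedure adapts the repeated elimination used in distilled sensing [5] and sequential thresholding [8].

### 1.3 Notation

We write $d(u,v)$ for graph distance, $\mathcal N_v(r)=\{u:d(u,v)\le r\}$ and $x^+=\max\{x,0\}$. Logarithms are natural. The letters $c,C$ denote positive constants that may change between occurrences. They depend only on the signal laws, on the parameters $\kappa,\varepsilon$ introduced below and, for SI cascades, on the rate and degree bounds. They do not otherwise depend on the graph, the candidate set or the budget.

### 1.4 Organization

Section 2 sets up the problem and Section 3 states the results. Section 4 analyzes the estimator, Section 5 proves its optimality, and Section 6 treats budgets. Section 7 lists open questions. Appendices A and B contain the estimates specific to SI cascades.

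## 2 Problem formulation

Let $G=(V,E)$ be connected and locally finite, and put $H=|V|-1$, which may be infinite. The source lies in a known finite candidate set $U$ with $n=|U|\ge3$. We set

$$W(v)=\sum_{u\in U}(1+d(u,v)),\qquad \delta=1+\operatorname{diam}(U).$$

A *cascade* with source $v$ is a sequence $\{v\}=I(0)\subseteq I(1)\subseteq\cdots$ of finite connected sets whose union is $V$. A *cascade model* assigns to each $v\in U$ a law on cascades with source $v$.

Given the cascade, the signals $y_u(t)$ are independent, with law $Q_1$ if $u\in I(t)$ and $Q_0$ otherwise. The laws $Q_0\ne Q_1$ are mutually absolutely continuous. We assume that $z=\log(dQ_1/dQ_0)$ is square-integrable under both, and write $z_u(t)=z(y_u(t))$ and $D=\mathbb E_{Q_1}z>0$. The joint law of the cascade and the signals when the source is $v$ is $\mathbb P_v$.

Our main examples are the following.

- *Discrete-time SI.* In each step, every infected vertex infects each healthy neighbor independently, with an edge-dependent probability of at least $p>0$. The case $p=1$ is the model of [11].
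- *Continuous-time SI.* Every directed edge carries an independent Poisson clock with rate in $[\lambda_-,\lambda_+]\subset(0,\infty)$. When it rings, an infected tail infects the head. Signals are emitted at integer times. This includes the model of [12].

An *estimator* $(T,\hat v)$ consists of a stopping time, finite under every $\mathbb P_v$, and a vertex chosen at that time. It may be randomized. We use the two criteria of [11].

*A Bayesian perspective.* With $v^*$ uniform on $U$, let

$$\mathsf{val}_{\rm B}=\inf_{T,\hat v}\mathbb E[T+d(v^*,\hat v)].$$

*A minimax perspective.* For an error tolerance $\alpha$, let

$$\mathsf{val}_{\rm M}(\alpha)=\inf\Big\{\max_{v\in U}\mathbb E_vT:\ \max_{v\in U}\mathbb E_vd(v,\hat v)\le\alpha\Big\}.$$

In both infima, the estimator may depend on the cascade model.

## 3 Results

For a cascade and a level $b\ge0$, define

$$A(t)=\sum_{s=0}^t|I(s)|,\qquad \tau(b)=\min\{t\ge0:DA(t)\ge b\}\wedge H.$$

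### 3.1 A universal estimator

We encode a cascade by the times that its vertices wait between exposure and infection. Fix an enumeration of the directed edges.

**Definition 3.1 (Listing rule and waiting times).** Start with a root $u_0$ labeled $\theta_0=0$. Given $u_0,\dots,u_{i-1}$ and their labels, consider the edges from a listed vertex to an unlisted one. Let $e_i$ be the smallest label of their tails, and let $u_i$ be the head of the first such edge whose tail has label $e_i$.

For a cascade, run this rule from the source and let the label $\theta_i$ be the infection time $\min\{t\in\mathbb Z_{\ge0}:u_i\in I(t)\}$. The *waiting times* of the cascade are $\omega_i=\theta_i-e_i$.

**Definition 3.2 (Onset).** Fix an integer $\kappa\ge1$. The *onset* $\rho$ of a cascade with source $v$ is the least positive integer such that, for all integers $t$ with $\rho\le t\le H$,

- **(R1)** $\omega_1+\dots+\omega_t\le\kappa t$;
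- **(R2)** $I(t)\subseteq\mathcal N_v(\kappa t)$;
- **(R3)** $\log|U\cap\mathcal N_v(16\kappa t)|\le DA(t)$.

If there is no such integer, then $\rho=\infty$.

Condition (R1) bounds the average waiting time, and (R2) bounds the speed. Note that (R2) is automatic for $t>H$. Condition (R3) fails only when the number of nearby candidates is exponential in $A(t)$.

**Definition 3.3 (Certificates).** A *certificate* rooted at $u$ is a sequence $\omega=(\omega_1,\dots,\omega_j)$ of nonnegative integers, with $1\le j\le H$. Its *size* is $|\omega|=\sum_i(\omega_i+1)$. Running the listing rule from $u$ with $\theta_i=e_i+\omega_i$ gives its vertices $u_0,\dots,u_j$. Its *footprint* at time $t$ is

$$F_t=\{(u_i,s):0\le i\le j,\ \theta_i\le s\le t\}.$$

The certificate is *$(b,t)$-admissible* if $|\omega|\le\varepsilon(b+t)$ and its vertices lie in $\mathcal N_u(\kappa t)$. Here $\varepsilon\in(0,1]$ is fixed. The vertex $u$ is *$(b,t)$-certified* if some $(b,t)$-admissible certificate rooted at $u$ satisfies

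$$\sum_{(w,s)\in F_t}z_w(s)\ \ge\ b+t+2|\omega|.$$

Given thresholds $b_u\ge0$ for $u\in U$, the estimator $(T^\circ,\hat v^\circ)$ has two steps.

1. *Alarm.* Stop at the first time $T^\circ$ at which some $w\in U$ is $(b_w,T^\circ)$-certified, and fix such a $w$. If this has not happened by time $H$, stop then and take any $w\in U$.
2. *Backtracking.* Put $g_u(s)=\log|U\cap\mathcal N_u(8\kappa s)|$. For $u\in U\cap\mathcal N_w(2\kappa T^\circ)$, let $R_u$ be the least $r\ge1$ such that $u$ is $(g_u(s),s)$-certified for all $s$ with $r\le s\le T^\circ$. Output a vertex $\hat v^\circ$ that minimizes $R_u$.

**Theorem 3.4.** *For every fixed cascade with source $v\in U$ and onset $\rho$,*

$$\mathbb E\big(T^\circ-\tau(b_v)\big)^+\le C\rho,\qquad \mathbb E\,d(v,\hat v^\circ)\le C\rho+C\sum_{w\in U}(1+d(v,w))e^{-b_w}.$$

*The expectations are over the signals only.*

*Proof summary.* By (R1), the history of $j$ vertices can be described in $O(j)$ bits, whatever their degrees. Those vertices supply order $j$ units of evidence in every further step. A bounded number of extra steps therefore pays for the description, however weak the signal. The alarm locates the source only to within $O(T^\circ)$. Backtracking does better, because a vertex at distance $r$ from the source sees only noise until a time of order $r$.

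### 3.2 Results on Bayesian and minimax estimation

We say that a model *can stall* if $\mathbb P_u(I(t)=\{u\})\ge e^{-\kappa t}$ for all $u\in U$ and all $t$. Put

$$\bar\rho=\frac1n\sum_{v\in U}\mathbb E_v\rho,\qquad \rho_{\max}=\max_{v\in U}\mathbb E_v\rho,$$

and assume these are finite. Unless stated otherwise, the estimator uses $b_u=\log W(u)$.

**Theorem 3.5.** *For every graph, candidate set and cascade model, $\mathbb E\,d(v^*,\hat v^\circ)\le C\bar\rho$ and*

$$\mathbb E\,\tau(\log n)-C\bar\rho\ \le\ \mathsf{val}_{\rm B}\ \le\ \mathbb E\,\tau(\log W(v^*))+C\bar\rho.$$

*Suppose in addition that the model can stall, or that $\log\delta\le\kappa\sqrt{\log n}$. Then*

$$\big|\mathsf{val}_{\rm B}-\mathbb E\,\tau(\log W(v^*))\big|\le C\bar\rho,$$

*and every estimator $(T,\hat v)$ satisfies $\mathbb E(T^\circ-T)^+\le\mathbb E\,d(v^*,\hat v)+C\bar\rho$.*

**Theorem 3.6.** *There is a constant $C_0$ such that, if the model can stall and $\alpha\ge C_0\rho_{\max}$, then*

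$$\Big|\mathsf{val}_{\rm M}(\alpha)-\inf_\mu\max_{v\in U}\mathbb E_v\,\tau\big(\log(\delta/\mu_v)\big)\Big|\le\alpha+C\rho_{\max},$$

*where $\mu$ ranges over positive probability vectors on $U$.*

*Proof summary.* A change of measure shows that the realized log-likelihood must reach about $\log n$ before any accurate estimator stops. If the cascade can stall, distant candidates are hard to rule out by their own signals, and the required level rises to $\log W(v^*)$. The error terms in this argument have order $\sqrt b$ at level $b$. They cost only $O(1)$ steps, because $\sqrt{A(t)}$ increases at least linearly.

### 3.3 Results on SI cascades

For $\Delta\ge2$, call $(G,U)$ *$\Delta$-sparse* if, for every $r$, at most $n\Delta^r$ self-avoiding paths of length $r$ start in $U$. Graphs of maximum degree $\Delta$ have this property.

**Proposition 3.7.** *Let $\kappa$ be sufficiently large in terms of the rate and degree bounds.*

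*(a) For either SI model on a $\Delta$-sparse pair, $\bar\rho\le C$. If all degrees are at most $\Delta$, then $\rho_{\max}\le C$ and the continuous-time model can stall.*

*(b) For discrete-time SI on an arbitrary graph, $\mathbb E_v\rho\le Cs_v$. Here $s_v$ is the least $s\ge1$ such that $\log|U\cap\mathcal N_v(Lr)|\le r|\mathcal N_v(r)|$ for all $r\ge s$, and $L$ is a constant.*

In part (b), the inequality fails only at radii where multiplying the radius by $L$ exponentiates the volume. Hubs are therefore allowed.

As in [11], a *ball* below may be any set lying between two concentric neighborhoods of consecutive radii.

**Corollary 3.8.** *Consider continuous-time SI with all rates equal to $\lambda$. Let $\alpha$ be a sufficiently large constant, and let $n\to\infty$.*

*(a) If $U$ is a ball in the $k$-regular tree with $k\ge3$, then $\mathsf{val}_{\rm B}$ and $\mathsf{val}_{\rm M}(\alpha)$ both equal $\frac{\log\log n}{(k-2)\lambda}+O(1)$.*

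*(b) If $U$ is a ball in $\mathbb Z^\ell$ and $\mathcal S$ is the limit shape of the process, then*

$$\mathsf{val}_{\rm B}\sim\mathsf{val}_{\rm M}(\alpha)\sim\Big(\frac{(\ell+1)^2\log n}{\ell\,D\operatorname{vol}(\mathcal S)}\Big)^{\frac1{\ell+1}}.$$

*(c) If $G$ is the largest component of an Erdős–Rényi graph with fixed mean degree $\bar d>1$, and $U=V$, then $\mathsf{val}_{\rm B}-\frac{\log\log n}{(\bar d-1)\lambda}$ is bounded in probability over the choice of graph.*

**Corollary 3.9.** *Consider continuous-time SI with degrees at most $\Delta$ and $\operatorname{diam}(U)\le n$. With probability tending to one, $|I(T^\circ)|\le C\log n$ and the estimator, given its thresholds, performs at most $n^{1+2\varepsilon}$ operations.*

*Conversely, in the setting of Corollary 3.8(a), for all $\alpha,\eta>0$ there is $c'>0$ such that every estimator with $\mathbb E\,d(v^*,\hat v)\le\alpha$ has $|I(T)|\ge c'\log n$ with probability at least $1-\eta$.*

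### 3.4 Results on estimation with a testing budget

Suppose now that at each time the observer sees the signals of at most $K\ge1$ vertices, chosen using its earlier observations. Let $\mathsf{val}_{\rm B}(K)$ be the optimal Bayesian cost. Define

$$h(t)=\min_{X\subseteq V,\ |X|\le Kt}\frac{|\{v\in U:d(v,X)>t\}|}{n},\qquad \Gamma(K)=1+\sum_{t\ge1}h(t).$$

**Theorem 3.10.** *For continuous-time SI with degrees at most $\Delta$ and $\operatorname{diam}(U)\le n$, and for every $K$,*

$$c\,\big(\mathsf{val}_{\rm B}+\Gamma(K)\big)\le1+\mathsf{val}_{\rm B}(K)\le C\,\big(\mathsf{val}_{\rm B}+\Gamma(K)\big).$$

A ball in a lattice or regular tree has covering number of order $1+n/|\mathcal N_v(t)|$ at radius $t$. The optimal cost therefore has order $(\log n+n/K)^{1/(\ell+1)}$ in $\mathbb Z^\ell$, and order $\log(\log n+n/K)$ in a regular tree. In both cases, $n/\log n$ tests per step are as good as testing everyone, up to a constant factor.

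## 4 Analysis of the universal estimator

Throughout this section we fix a cascade with source $v$ and finite onset $\rho$.

### 4.1 Preliminary results: Growth of the cascade

Let $J(t)$ be the number of indices $i\ge1$ with $e_i\le t$. The corresponding vertices are neighbors of vertices in $I(t)$, so $J(t)$ is finite.

**Lemma 4.1.** *We have $\omega_i\ge0$, $e_i\le e_{i+1}$ and $e_i\le\omega_1+\dots+\omega_{i-1}$. Moreover, $I(t)\subseteq\{u_0,\dots,u_{J(t)}\}$.*

*Proof.* Suppose that $I(s)$ contains a vertex outside $\{u_0,\dots,u_{i-1}\}$. Since $I(s)$ is connected, some edge leaving the list has its tail in $I(s)$, so $e_i\le s$. Taking $s=\theta_i$ gives $\omega_i\ge0$.

Every tail available at step $i+1$ was either available at step $i$ or equals $u_i$, so $e_{i+1}\ge e_i$. If $J(t)<H$, the first paragraph with $i=J(t)+1$ now gives the inclusion. If $J(t)=H$, the inclusion is trivial. Finally, by induction, the labels $\theta_0,\dots,\theta_{i-1}$ are all at most $\omega_1+\dots+\omega_{i-1}$. ∎

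**Lemma 4.2.**

*(a) If $\kappa\rho\le t\le H$, then $J(t)\ge t/\kappa$.*

*(b) If $\rho\le j\le J(t)$, then at least $j/2$ of $u_1,\dots,u_j$ lie in $I(t+2\kappa)$.*

*(c) If $0\le b'\le b$, then $\tau(b)\le\tau(b')+C\rho+C(\sqrt b-\sqrt{b'})$. In particular, $\tau(b)\le C(\rho+\sqrt b)$.*

*Proof.* (a) Let $j=J(t)$. The claim is clear if $j=H$. Otherwise, Lemma 4.1 and (R1) give $t<e_{j+1}\le\kappa\max\{j,\rho\}$. Since $t\ge\kappa\rho$, this forces $t<\kappa j$.

(b) By (R1), at least half of $\omega_1,\dots,\omega_j$ are at most $2\kappa$. Also $e_i\le t$ for $i\le j$.

(c) Let $4\kappa\rho\le t\le H$. Parts (a) and (b), applied at time $t-2\kappa\ge t/2$, give $|I(t)|\ge t/(4\kappa)$. Hence $A(t)\le2t|I(t)|\le8\kappa|I(t)|^2$, and

$$\sqrt{A(t)}-\sqrt{A(t-1)}\ge\frac{|I(t)|}{2\sqrt{A(t)}}\ge\frac1{2\sqrt{8\kappa}}.$$

Thus, from time $\max\{\tau(b'),4\kappa\rho\}$ until time $H$, the quantity $\sqrt{DA(t)}$ starts at $\sqrt{b'}$ or above and gains at least $c$ per step. Since $\tau(b)\le H$, the claim follows. ∎

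### 4.2 Behavior of certificates

**Lemma 4.3.** *If $\mathcal N_u(\kappa t)\cap I(t)=\emptyset$, then $u$ is $(b,t)$-certified with probability at most $e^{-b-t}$.*

*Proof.* Every signal in an admissible footprint has law $Q_0$, and $\mathbb E_{Q_0}e^z=1$. By Markov's inequality, a given certificate succeeds with probability at most $e^{-b-t-2|\omega|}$. There are at most $2^{i-1}$ certificates of size $i$, and $\sum_{i\ge1}2^{i-1}e^{-2i}<1$. ∎

**Lemma 4.4.** *There is an integer constant $C_1$ with the following property. If $b\ge0$, $s\ge\max\{\tau(b),C_1\rho\}$, $m\ge C_1$ and $t=s+m\le H$, then $v$ is $(b,t)$-certified with probability at least $1-e^{-cm}$.*

*Proof.* Put $a=2(\kappa+1)/\varepsilon$, take $C_1\ge\max\{a,4\kappa\}$, and let

$$j=\min\{J(s),\lfloor2(b+t)/a\rfloor\}.$$

The second entry is at least $(b+t)/a$. With Lemma 4.2(a), this gives $j\ge s/a\ge\rho$.

Let $\omega$ consist of the first $j$ true waiting times. By (R1),

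$$|\omega|\le(\kappa+1)j=\varepsilon aj/2\le\varepsilon(b+t).$$

Its vertices are within distance one of $I(s)$, so by (R2) they lie in $\mathcal N_v(\kappa t)$. Hence $\omega$ is admissible. Every signal in its footprint has law $Q_1$.

Write $N=|F_t|$ and $N_0=|F_s|$. If $j=J(s)$, then $N_0=A(s)$, and $DA(s)\ge b$ because $\tau(b)\le s<H$. Otherwise $b\le aj$. In both cases $DN_0\ge b-aj$. By Lemma 4.2(b),

$$N\ge N_0+(m-2\kappa)j/2\ge N_0+mj/4. \tag{4.1}$$

The certificate succeeds if its sum reaches $x=b+t+2|\omega|$, and $x\le b+2aj+m$. Since $m\ge C_1$ and $j\ge C_1/a$, for large $C_1$ we have

$$DN-x\ge Dmj/4-3aj-m\ge Dmj/8.$$

Also $N\le(j+1)(t+1)\le4j(s+m)$.

For $0\le\vartheta\le1$, Taylor's theorem gives $e^{-\vartheta z}\le1-\vartheta z+\frac12\vartheta^2z^2(1+e^{-z})$. Therefore

$$\mathbb E_{Q_1}e^{-\vartheta z}\le e^{-\vartheta D+\vartheta^2\sigma^2},\qquad \sigma^2=\tfrac12(\mathbb E_{Q_0}z^2+\mathbb E_{Q_1}z^2).$$

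By the Chernoff bound with $\vartheta=1/s$, the certificate fails with probability at most

$$\exp\Big(-\frac{DN-x}s+\frac{\sigma^2N}{s^2}\Big)\le\exp\Big(-\frac js\Big(\frac{Dm}8-4\sigma^2-\frac{4\sigma^2m}s\Big)\Big)\le e^{-Dm/(16a)}.$$

The last step uses $m,s\ge C_1$ with $C_1$ large, and $j/s\ge1/a$. ∎

### 4.3 Putting everything together: Proof of Theorem 3.4

*The stopping time.* Let $s=\max\{\tau(b_v),C_1\rho\}$. Lemma 4.4 and the bound $T^\circ\le H$ give $\mathbb P(T^\circ>s+m)\le e^{-cm}$ for all $m\ge C_1$. Summing over $m$ proves the first inequality.

*The source is certified early.* Let $R$ be the least $r\ge\rho$ such that $v$ is $(g_v(t),t)$-certified for all $t$ with $r\le t\le H$. Suppose $2C_1\rho\le t\le H$. Then (R3) gives $g_v(t)\le DA(\lceil t/2\rceil)$, so Lemma 4.4 applies with $s=\lceil t/2\rceil$ and $m=\lfloor t/2\rfloor$. Hence

$$\mathbb ER\le2C_1\rho+\sum_{t\ge1}(t+1)e^{-c\lfloor t/2\rfloor}\le C\rho.$$

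*Distant vertices are not.* For $s\ge\rho$, let $\mathcal B_s$ be the event that some $u\in U$ with $2\kappa s<d(u,v)\le4\kappa s$ is $(g_u(s),s)$-certified. For each such $u$, (R2) gives $\mathcal N_u(\kappa s)\cap I(s)=\emptyset$. Also $e^{g_u(s)}\ge|U\cap\mathcal N_v(4\kappa s)|$. Lemma 4.3 and a union bound yield $\mathbb P(\mathcal B_s)\le e^{-s}$.

*The error.* Write $d=d(v,\hat v^\circ)$. Let $\mathcal F$ be the event that the alarm vertex $w$ satisfies $\mathcal N_w(\kappa T^\circ)\cap I(T^\circ)=\emptyset$. This is impossible when $T^\circ=H$, so on $\mathcal F$ the vertex $w$ was certified. By Lemma 4.3,

$$\mathbb E[d;\mathcal F]\le\sum_{w\in U}\sum_{t\ge0}(d(v,w)+2\kappa t)e^{-b_w-t}\le C\sum_{w\in U}(1+d(v,w))e^{-b_w}.$$

Outside $\mathcal F$, (R2) gives $d(v,w)\le2\kappa\max\{T^\circ,R\}$, and so $d\le4\kappa\max\{T^\circ,R\}$. Suppose that $d>4\kappa R$. Then $T^\circ>R$, so $v$ takes part in the backtracking step and $R_{\hat v^\circ}\le R_v\le R$.

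The integer $s=\lceil d/(4\kappa)\rceil$ satisfies $R<s\le T^\circ$, so $\hat v^\circ$ is $(g_{\hat v^\circ}(s),s)$-certified. Since $s\ge2$, we also have $2\kappa s<d\le4\kappa s$. Thus $\mathcal B_s$ occurs, and

$$\mathbb E[d;\mathcal F^c]\le4\kappa\,\mathbb ER+\sum_{s\ge\rho}4\kappa s\,e^{-s}\le C\rho.\qquad ∎$$

## 5 Analysis of the Bayesian and minimax settings

Fix a cascade model and an arbitrary estimator $(T,\hat v)$. Under $\mathbb P_v$, write $d=d(v,\hat v)$ and

$$S(t)=\sum_{s\le t}\sum_{u\in I(s)}z_u(s).$$

Let $\mathbb P_\emptyset$ be the law under which all signals are independent with law $Q_0$. Given the cascade, the signals through time $t$ have density $e^{S(t)}$ with respect to $\mathbb P_\emptyset$. Summing over the values of $T$, we obtain

$$\mathbb E_v[\Psi e^{-S(T)}]=\mathbb E_\emptyset[\Psi;T<\infty] \tag{5.1}$$

for every nonnegative $\Psi$ that is known to the observer at time $T$.

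### 5.1 From log-likelihood to time

**Lemma 5.1.** *Fix $v\in U$ and $b\ge0$. Suppose that nonnegative random variables $X,Y$ satisfy, $\mathbb P_v$-almost surely,*

$$S(T)\ge b-\log|U\cap\mathcal N_v(2d)|-X(T+1)-Y.$$

*Then $\mathbb E_v(\tau(b)-T)^+\le\frac18\mathbb E_vd+C\,\mathbb E_v[\rho+X+\sqrt Y]$.*

*Proof.* We may assume $b>0$. Let $M=\max_{t<\tau(b)}|S(t)-DA(t)|$, with $M=0$ if $\tau(b)=0$. Given the cascade, this is a maximum of partial sums of fewer than $b/D$ independent centered variables of bounded variance. Doob's inequality gives $\mathbb E_vM\le C\sqrt b$.

Work on the event $T<\tau(b)$, and put $r=\max\{\rho,\lceil d/8\rceil\}$. If $T+r+1>H$, then $\tau(b)-T\le r$, which suffices. Otherwise, (R3) gives $\log|U\cap\mathcal N_v(2d)|\le DA(r)$. Lemma 4.2(c) gives $T+1\le C(\rho+\sqrt b)$. Since the infected set only grows, $A(T+r+1)\ge A(T)+A(r)$. Combining these facts with $DA(T)\ge S(T)-M$, we find

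$$DA(T+r+1)\ge b':=\big(b-M-CX\sqrt b-CX\rho-Y\big)^+.$$

Hence $\tau(b')\le T+r+1$. For $x,y\ge0$ we have $\sqrt b-\sqrt{(b-x-y)^+}\le x/\sqrt b+\sqrt y$. Apply this with $x=M+CX\sqrt b$ and $y=CX\rho+Y$, and use $\sqrt{X\rho}\le X+\rho$. Lemma 4.2(c) then gives

$$\tau(b)-T\le d/8+C\big(\rho+M/\sqrt b+X+\sqrt Y\big).$$

Taking expectations completes the proof. ∎

### 5.2 Lower bounding the stopping time

**Lemma 5.2.** *Let $\alpha\ge0$ and $m:U\to[1,\infty)$ satisfy one of the following:*

*(i) $m\equiv1$;*

*(ii) the model can stall, and $m(v)=\sum_u\pi_u(1+d(u,v))$ for a probability vector $\pi$ on $U$ with $\sum_u\pi_u\mathbb E_ud(u,\hat v)\le\alpha$.*

*Then there are numbers $\nu_v>0$ with $\sum_{v\in U}\nu_v\le1$ such that, for all $v\in U$ and $q\in(0,1]$,*

$$\mathbb E_v\Big(\tau\Big(\log\frac{m(v)}q\Big)-T\Big)^+\le\frac{\mathbb E_vd+\alpha}4+C\Big(\mathbb E_v\rho+\frac{\nu_v}q\Big).$$

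*Proof.* We first construct a positive variable $Z$, known at time $T$ and not depending on $v$, such that

$$\mathbb E_\emptyset[Z;T<\infty]\le1,\qquad Z\ge\frac{m(v)\,e^{-X(T+1)}}{(1+\alpha)(1+d)}\quad\text{under }\mathbb P_v. \tag{5.2}$$

Here $X\ge0$ may depend on $v$, and $\mathbb E_vX\le C$. In case (i), take $Z=1$ and $X=0$.

In case (ii), put

$$L_u(t)=\exp\Big(-\kappa t+\sum_{s\le t}z_u(s)\Big),\qquad Z=\frac1{1+\alpha}\sum_u\pi_u(1+d(u,\hat v))L_u(T).$$

Restricting to the event $I(t)=\{u\}$ shows that, under $\mathbb P_u$, the signals through time $t$ have density at least $L_u(t)$ with respect to $\mathbb P_\emptyset$. Consequently

$$\mathbb E_\emptyset[Z;T<\infty]\le\frac1{1+\alpha}\sum_u\pi_u\mathbb E_u[1+d(u,\hat v)]\le1.$$

Let $w_u=\pi_u(1+d(u,v))/m(v)$, which is a probability vector. We have $(1+d(u,\hat v))(1+d)\ge1+d(u,v)$, so Jensen's inequality gives

$$(1+\alpha)(1+d)Z\ge m(v)\sum_uw_uL_u(T)\ge m(v)\exp\Big(\sum_uw_u\log L_u(T)\Big).$$

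This proves the second part of (5.2), with

$$X=\kappa+\sup_{t\ge0}\frac1{t+1}\sum_{s\le t}\zeta_s,\qquad \zeta_s=\sum_uw_u|z_u(s)|.$$

Given the cascade, the $\zeta_s$ are independent with bounded second moments. Let $M_t$ be their centered partial sums. Doob's inequality on the blocks $2^i\le t+1<2^{i+1}$ gives

$$\mathbb E_v\sup_t\frac{M_t^2}{(t+1)^2}\le C\sum_{i\ge0}4^{-i}2^{i+1}.$$

Hence $\mathbb E_vX\le C$.

Next, define

$$\varphi(w,v)=\frac1{2(1+d(w,v))^2\,|U\cap\mathcal N_w(d(w,v))|},\qquad \nu_v=\mathbb E_\emptyset[Z\varphi(\hat v,v);T<\infty].$$

Grouping the candidates by their distance from $w$ shows that $\sum_{v\in U}\varphi(w,v)\le1$. Therefore $\sum_v\nu_v\le1$. By (5.1), the positive variable $\xi=Z\varphi(\hat v,v)e^{-S(T)}$ has $\mathbb E_v\xi=\nu_v$, so $\nu_v>0$.

Write $S(T)=\log Z+\log\varphi(\hat v,v)-\log\xi$, and use (5.2) together with $\mathcal N_{\hat v}(d)\subseteq\mathcal N_v(2d)$. The hypothesis of Lemma 5.1 then holds with $b=\log(m(v)/q)$ and

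$$Y=\log2+3\log(1+d)+\log(1+\alpha)+\log(1+\xi/q).$$

For the constant $C$ of that lemma, there is a constant $C'$ such that $C\sqrt Y\le d/8+\alpha/4+C'(1+\xi/q)$. The result follows because $\rho\ge1$. ∎

### 5.3 Matching the bounds: Proofs of Theorems 3.5 and 3.6

*Proof of Theorem 3.5.* With $b_w=\log W(w)$,

$$\frac1n\sum_{v\in U}\sum_{w\in U}(1+d(v,w))e^{-b_w}=1.$$

Averaging Theorem 3.4 over the source and the cascade gives

$$\mathbb E\,d(v^*,\hat v^\circ)\le C\bar\rho,\qquad\mathbb E\big(T^\circ-\tau(\log W(v^*))\big)^+\le C\bar\rho. \tag{5.3}$$

This proves the upper bound.

Now take any estimator with $\alpha=\mathbb E\,d(v^*,\hat v)<\infty$. Apply case (i) of Lemma 5.2 with $q=1/n$ and average over $v$. Since $\sum_v\nu_v\le1$,

$$\mathbb E\big(\tau(\log n)-T\big)^+\le\alpha+C\bar\rho. \tag{5.4}$$

Thus $\mathbb ET+\alpha\ge\mathbb E\tau(\log n)-C\bar\rho$, which is the general lower bound.

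If the model can stall, use case (ii) with $\pi$ uniform. Then $m(v)=W(v)/n$, so (5.4) holds with $\log W(v^*)$ in place of $\log n$. If instead $\log\delta\le\kappa\sqrt{\log n}$, then $n\le W(v)\le n\delta$ gives $\sqrt{\log W(v)}-\sqrt{\log n}\le\kappa/2$, and Lemma 4.2(c) permits the same replacement. Together with (5.3), this proves the remaining claims. ∎

*Proof of Theorem 3.6.* Given $\mu$, take $b_w=\log(\delta/\mu_w)$. The sum in Theorem 3.4 is then at most one for every $v$. The estimator is therefore feasible when $\alpha\ge C_0\rho_{\max}$, and the upper bound follows.

Conversely, take a feasible estimator. Let $\pi$ be uniform on two candidates at distance $\operatorname{diam}(U)$, so that $m(v)\ge\delta/2$ for every $v$. Apply case (ii) of Lemma 5.2, put $\mu_v=\nu_v/\sum_u\nu_u$, and choose $q=\mu_v/2$. Then $m(v)/q\ge\delta/\mu_v$ and $\nu_v/q\le2$. Hence, for every $v\in U$,

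$$\mathbb E_vT\ge\mathbb E_v\tau(\log(\delta/\mu_v))-\alpha-C\rho_{\max}.\qquad ∎$$

## 6 Analysis of the budgeted setting: Proof of Theorem 3.10

Fix $\kappa\ge3$ as in Proposition 3.7. Note that $h$ is nonincreasing.

### 6.1 Lower bounding the optimal value

Clearly $\mathsf{val}_{\rm B}(K)\ge\mathsf{val}_{\rm B}$. For the other term, sample a $Q_0$ signal and a $Q_1$ signal for every vertex and time, and let the cascade decide which one is shown.

Fix $t\ge1$, and run the estimator through time $t$ on the $Q_0$ signals alone. Let $X$ consist of the vertices it tests, together with its output if it stops. Then $|X|\le K(t+1)+1\le K\kappa t$, and $X$ is independent of $v^*$.

If $d(v^*,X)>\kappa t$ and $I(t)\subseteq\mathcal N_{v^*}(\kappa t)$, the real run agrees with this run through time $t$. In that case $T+d(v^*,\hat v)>t$. By the speed estimate (A.1) in Appendix A,

$$\mathbb P(T+d(v^*,\hat v)>t)\ge h(\kappa t)-e^{-t}.$$

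Summing over $t$ gives

$$\Gamma(K)\le\kappa+\kappa\sum_{t\ge1}h(\kappa t)\le\kappa\big(2+\mathsf{val}_{\rm B}(K)\big).$$

### 6.2 Achieving the lower bound

Put $\Lambda=\mathsf{val}_{\rm B}+\Gamma(K)$ and $r_v=\min\{r\ge1:r|\mathcal N_v(r)|\ge\log n\}$.

*Scales.* If $\tau(\log n)<H$, then $t=\max\{\tau(\log n),\rho\}$ satisfies $\log n\le DA(t)\le2Dt|\mathcal N_v(\kappa t)|$, so $r_v\le Ct$. If $\tau(\log n)=H$, then $r_v\le H$ directly. Theorem 3.5 therefore gives $\mathbb Er_{v^*}\le C\Lambda$.

The bound $|\mathcal N_v(r)|\le\Delta^{r+1}$ gives $r_v\ge c\log\log n$. It also gives $h(t)\ge1-Kt\Delta^{t+1}/n$, whence

$$\Gamma(K)\ge c\big(1+(\log(n/K))^+\big)\ge c(\log n)/K.$$

Thus $R_0=\lceil1+\log\log n+(\log n)/K\rceil$ is at most $C\Lambda$. We use the scales $R=R_0,2R_0,4R_0,\dots$.

Let $X_R$ be the union of optimal sets for $h(R')$, one for each scale $R'\le R$. Then $|X_R|\le2KR$. Call $v\in U$ *served* at scale $R$ if $d(v,X_R)\le R$ and $r_v\le R$. A served vertex remains served at larger scales. The first scale $R^*$ that serves $v^*$ satisfies

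$$\mathbb ER^*\le R_0+\sum_RR\big(h(R)+\mathbb P(r_{v^*}>R)\big)\le R_0+2\Gamma(K)+2\mathbb Er_{v^*}\le C\Lambda. \tag{6.1}$$

For each served $v$, choose $x\in X_R$ within distance $R$ of $v$, and call $\mathcal N_x(2R)$ a *cell* with center $x$. There are $q\le\min\{n,2KR\}$ cells. Each has at least $a=\lceil(\log n)/R\rceil$ vertices.

*Three tools.* First, if $x$ is infected at some time, then conditionally on the past, all of $\mathcal N_x(r)$ is infected $C_2r$ steps later with probability at least $0.99$. Indeed, Chernoff bounds along shortest paths bound the failure probability by $\Delta^{r+1}2^re^{-\lambda_-C_2r/2}$, and we take the integer $C_2$ large.

Second, put $\beta=-\log\mathbb E_{Q_0}e^{z/2}=-\log\mathbb E_{Q_1}e^{-z/2}>0$ and $k_0=\lceil4/\beta\rceil$. Say that a batch of $N$ signals *passes* if the sum of its $z$-values is nonnegative. A batch of $Q_0$ signals passes with probability at most $e^{-\beta N}$. A batch of $Q_1$ signals fails with probability at most $e^{-\beta N}$.

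Third, we can collect $N$ distinct signals from each of $q'$ cells in at most $1+Nq'/K+N/a$ steps. To do so, list the requests cyclically over the cells and serve $\min\{K,aq'\}$ of them per step. Overlapping cells may share a signal.

*The procedure.* Run one epoch for each scale in turn. Put $\eta_i=\exp(-2^{i+1})$. The epoch at scale $R$ has four phases.

1. Wait $3C_2R$ steps.
2. In stage $i=1,2,\dots$, collect $k_02^i$ new signals from each surviving cell, and discard the cell if its batch fails. If more than $\eta_iq$ cells survive, nominate one of them uniformly at random and end the phase. If none survives, end the phase without a nominee.
3. Wait $4C_2R$ steps.
4. If there is a nominee, collect $\lceil k_0\log n\rceil$ new signals from it. If they pass, stop at the end of the epoch and output its center.

A stage $i\ge2$ begins with between $1$ and $\eta_{i-1}q$ cells, which forces $2^i\le\log n$. By the third tool, phases 2 and 4 together take at most

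$$C\Big(1+\log\log n+\frac qK+\frac{\log n}K+\frac{\log n}a\Big)\le CR$$

steps. We pad each phase to a deterministic length of order $R$.

*Performance.* Suppose that $v^*$ is served at scale $R$, and condition on the history before this epoch. Some cell lies inside $\mathcal N_{v^*}(3R)$. With probability at least $0.99$, it is fully infected after phase 1. It is then discarded with probability at most $\sum_i\eta_i^2$, and if it is not discarded there is a nominee.

Call a cell *clean* if it has no infected vertex at the end of phase 2. Given the cascade, the expected number of clean cells that survive stage $i$ is at most $\eta_i^2q$. A nomination at that stage chooses among more than $\eta_iq$ cells. So a clean cell is nominated at stage $i$ with probability at most $\eta_i$. Note that $\sum_i(\eta_i+\eta_i^2)<0.02$.

A nominee that is not clean is fully infected after phase 3 with probability at least $0.99$. It then fails phase 4 with probability at most $n^{-4}$. Altogether, each epoch at a scale $R\ge R^*$ stops with conditional probability at least $3/4$. By (6.1),

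$$\mathbb ET\le C\,\mathbb ER^*\sum_{i\ge0}2^i4^{-i}\le C\Lambda.$$

If the output cell meets $I(T)$, then (R2) bounds the error by $C(T+\rho)$. In any epoch, the conditional probability of stopping at a cell that does not meet $I(T)$ is at most $n^{-4}$. The total probability of this is at most $n^{-4}\mathbb ET$, and the error is then at most $n+T$. Hence $\mathbb E\,d(v^*,\hat v)\le C\Lambda$, which completes the proof. ∎

## 7 Conclusion and future directions

The time needed to locate a cascade is governed by the number of infected signals it has produced. Not knowing its shape, or even its law, costs a bounded number of additional steps.

Several questions remain. Our constants are not optimized, and an additive constant in time is a constant factor in the size of an exponentially growing outbreak. Theorem 3.10 is sharp only up to a constant factor, and it does not decide which budgets allow bounded error. Finally, we assume a known starting time and no recovery. With recovery, each vertex supplies only a bounded amount of evidence on average, which may not pay for its description when the signal is weak.

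## Appendix A. Regularity of SI cascades

*Proof of Proposition 3.7.* In discrete time, sample in advance a transmission attempt for every directed edge and step. Say that an edge *fires* in step $s$ if this attempt succeeds or, in continuous time, if its clock rings in $(s-1,s]$. These events are independent and have probability at least $p$, where $p=1-e^{-\lambda_-}$ in continuous time. If an edge with tail in $I(s-1)$ fires in step $s$, its head lies in $I(s)$.

Choose an integer $L_0$ such that, for every $r\ge1$, a sum of $r$ independent Geometric$(p)$ variables exceeds $L_0r$ with probability at most $e^{-r}$.

*Condition (R1).* Let $f_i$ be the edge chosen at step $i$ of the listing rule. Let $\chi_i\ge1$ be the least integer such that $f_i$ fires in step $e_i+\chi_i$. Then $\omega_i\le\chi_i$.

Consider the event that $(f_l,e_l)_{l\le i}$ takes prescribed values, with $e_i=s$. It is determined by $I(0),\dots,I(s)$, and so by the edge randomness through time $s$. On this event, $\chi_1,\dots,\chi_{i-1}$ depend only on edges other than $f_i$, while $\chi_i$ depends only on $f_i$ after time $s$. Hence, given its predecessors, $\chi_i$ is dominated by a Geometric$(p)$ variable. For $\kappa\ge L_0$, (R1) therefore fails at $t$ with probability at most $e^{-t}$.

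*Condition (R2).* This is automatic in discrete time. In continuous time we use the standard path count. A given self-avoiding path of length $r$ is traversed by time $t$ with probability at most $\mathbb P(\mathrm{Poisson}(\lambda_+t)\ge r)\le(e\lambda_+t/r)^r$. Take $r=\kappa t$ and $\kappa\ge e^2\lambda_+\Delta$. Sparsity gives

$$\mathbb P\big(I(t)\not\subseteq\mathcal N_{v^*}(\kappa t)\big)\le(e\lambda_+\Delta/\kappa)^{\kappa t}\le e^{-t}. \tag{A.1}$$

With bounded degrees, this holds for each source separately. Letting $r\to\infty$ in the same count shows that $I(t)$ is finite.

*Condition (R3).* Following a shortest path shows that each vertex of $\mathcal N_v(r)$ lies in $I(L_0r)$ with probability at least $1-e^{-r}$. By Markov's inequality, at least half of them do so with probability at least $1-2e^{-r}$. With $L_1=L_0+\lceil2/D\rceil$, this gives

$$\mathbb P_v\big(DA(L_1r)<r|\mathcal N_v(r)|\big)\le2e^{-r}. \tag{A.2}$$

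Put $L=32\kappa L_1$. If $r\ge s_v$ and the event in (A.2) does not occur, then (R3) holds for $L_1r\le t<L_1(r+1)$. Summing the exponential tails proves (b).

For (a), it remains to bound $s_v$. Sparsity gives $\mathbb E|\mathcal N_{v^*}(r)|\le\Delta^{r+1}$, so

$$\mathbb P\big(\log|\mathcal N_{v^*}(Lr)|>r^2\big)\le\Delta^{Lr+1}e^{-r^2}.$$

We have $r|\mathcal N_v(r)|\ge r^2$ for $r\le H$, and $r|\mathcal N_v(r)|\ge n$ for $r>H$. Hence $\mathbb Es_{v^*}\le C$. With bounded degrees, $s_v\le C$ for every $v$, and in continuous time $\mathbb P_v(I(t)=\{v\})\ge e^{-\lambda_+\Delta t}\ge e^{-\kappa t}$. ∎

## Appendix B. Explicit values and outbreak sizes

*Proof of Corollary 3.8.* In (a) and (b), the law of $\tau(b)$ does not depend on the source. The uniform vector therefore attains the infimum in Theorem 3.6, and the relevant levels are $\log W(v)$ and $\log(n\delta)$.

(a) Put $\gamma=(k-2)\lambda$. Let $\sigma_j$ be the time at which $j$ vertices are infected, and let $\beta_j$ be the number of edges leaving them. Given the order of infections, the gaps $\sigma_{j+1}-\sigma_j$ are independent exponentials with rates $\lambda\beta_j$. Here $\beta_j=(k-2)j+2$, so

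$$\mathbb E\sigma_j\le\gamma^{-1}\log j+C,\qquad\operatorname{Var}\sigma_j\le C. \tag{B.1}$$

Since $\tau(b)\le\sigma_{\lceil b/D\rceil}+1$, we get $\mathbb E\tau(b)\le\gamma^{-1}\log b+C$ for $b\ge1$. In the other direction,

$$\mathbb E|I(t)|\le C\sum_{r\ge0}(k-1)^r\,\mathbb P(\mathrm{Poisson}(\lambda t)\ge r)\le Ce^{\gamma t}.$$

Markov's inequality gives $\mathbb P(\tau(b)\le t)\le Ce^{\gamma t}/b$, and hence

$$\mathbb E\big(\gamma^{-1}\log b-\tau(b)\big)^+\le C. \tag{B.2}$$

Both relevant levels satisfy $\log b=\log\log n+O(1)$, which proves (a).

(b) We use the shape theorem of first-passage percolation [2, Chapter 2]. It provides a compact convex set $\mathcal S$ with nonempty interior such that, almost surely, for every $\eta>0$ and all large $t$,

$$(1-\eta)t\mathcal S\cap\mathbb Z^\ell\subseteq I(t)-v\subseteq(1+\eta)t\mathcal S.$$

Thus $A(t)\sim\operatorname{vol}(\mathcal S)t^{\ell+1}/(\ell+1)$ and

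$$\tau(b)\sim\Big(\frac{(\ell+1)b}{D\operatorname{vol}(\mathcal S)}\Big)^{1/(\ell+1)}$$

almost surely. By (A.2), $DA(L_1r)\ge cr^{\ell+1}$ for all $r$ beyond an integrable random index. Dominated convergence gives the same asymptotics for $\mathbb E\tau(b)$. Both relevant levels equal $(1+1/\ell)\log n+O(1)$, which proves (b).

(c) Let the whole random graph have $n_0$ vertices, and put $\gamma=(\bar d-1)\lambda$. With probability tending to one, its largest component has $n\ge cn_0$ vertices and diameter $O(\log n_0)$ (see [4]). The expected number of self-avoiding paths of length $r$ is at most $n_0\bar d^{\,r}$. So $\Delta$-sparsity fails with probability at most $o(1)+C\sum_{r\ge1}(\bar d/\Delta)^r$, with $C$ independent of $\Delta$. Theorem 3.5 and Lemma 4.2(c) now show that $\mathsf{val}_{\rm B}-\mathbb E[\tau(\log n)\mid G]$ is bounded in probability.

To evaluate this expectation, start the process from a uniform vertex of the whole graph, and average over the graph as well. The path count gives $\mathbb E|I(t)|\le Ce^{\gamma t}$. Thus (B.2) holds for the uncapped time at level $b=\frac12\log n_0$.

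For the upper bound, put $j=\lceil(\log n_0)/D\rceil$ and reveal the edges of each vertex when it is infected. Outside an event of probability $O(j^2/n_0)$, the first $j$ steps can be coupled with the exploration of a Poisson$(\bar d)$ branching process. Then $\beta_i=1+\sum_{l\le i}(P_l-1)$ while the exploration continues, with $P_l$ independent Poisson$(\bar d)$. This sum falls more than $i^{2/3}$ below its mean with probability at most $e^{-ci^{1/3}}$. Consequently

$$\mathbb E\Big[\Big(\frac1{\lambda\beta_i}-\frac1{\gamma i}\Big)^+;\ \beta_1,\dots,\beta_i\ge1\Big]\le Ci^{-4/3}+O(j^2/n_0),$$

and the sum of these bounds over $i<j$ is $O(1)$.

Restricting the source to a component with at least $cn_0$ vertices multiplies the averages of these nonnegative quantities by at most $1/c$. Markov's inequality over the graph gives $\mathbb E[\tau(\log n)\mid G]=\gamma^{-1}\log\log n+O_{\mathbb P}(1)$. ∎

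*Proof of Corollary 3.9.* Let $\sigma$ be the time at which $q=\lceil\log n\rceil+1$ vertices are infected. Put $s=\lceil\sigma\rceil$ and $j=\lfloor\varepsilon(\log n)/(\kappa+1)\rfloor$. When $i<|V|$ vertices are infected, the next infection occurs at a rate between $\lambda_-$ and $\lambda_+\Delta i$. Hence $\sigma\to\infty$ in probability. With probability tending to one, $s\le C\log n$ and $\rho\le\min\{s,j\}$.

Condition on such a cascade, and let $t=s+m$ for a constant $m\ge4\kappa$. Lemma 4.1 gives $J(s)\ge q-1\ge j$. Since $b_v\ge\log n$, the first $j$ waiting times form a $(b_v,t)$-admissible certificate. As in (4.1), its footprint has size $N\ge mj/4$.

The sum it must reach is at most $C\log n+m$. For a large constant $m$ and large $n$, this is at most $DN/2$. By Chebyshev's inequality, $T^\circ\le\sigma+m+1$ with probability tending to one.

After time $\sigma$, the number of infections is dominated by a sum of $q$ independent Yule processes of rate $\lambda_+\Delta$. The law of large numbers gives $|I(T^\circ)|\le2qe^{\lambda_+\Delta(m+1)}$ with probability tending to one.

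For the running time, Theorem 3.4 and Lemma 4.2(c) give $\mathbb ET^\circ\le C\sqrt{\log n}$. Thus $T^\circ\le(\log n)^{2/3}$ with probability tending to one, and then every neighborhood used has $n^{o(1)}$ vertices. All levels are at most $\log(n(n+1))$. Each candidate therefore requires $n^{2\varepsilon\log2+o(1)}$ certificates to be examined, at a cost of $n^{o(1)}$ apiece. The total is at most $n^{1+2\varepsilon}$ for large $n$.

For the converse, (5.4) and (B.2) give $\mathbb E(\gamma^{-1}\log\log n-T)^+\le\alpha+C$. By (B.1) and the inequalities of Markov and Chebyshev, $\mathbb P(T<\sigma_{\lceil c'\log n\rceil})\le\eta$ when $c'$ is small enough. ∎
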